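\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ep}{\hfill$\blacksquare$\medskip}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\cal O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Dynamical Localization of the Chalker--Coddington Model: an Explicit Range and the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove dynamical localization for the Chalker--Coddington network whenever its angle is within $11^\circ$ of an integrable value; the transition is expected at $45^\circ$. We determine the best exponential decay rate up to an error which vanishes at the integrable points. For the network with random saddle heights, we prove localization outside an energy window which shrinks to the percolation threshold in the semiclassical limit.
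\end{abstract}

\section{Introduction, the model and the results}

Chalker and Coddington \cite{cc} proposed their network as a lattice description of the transition between quantum Hall plateaus; a survey is given in \cite{kok}. One time step is a random unitary on $l^2(\bZ^2)$. The electron turns to one side with amplitude $t=\cos\varphi$ or to the other with amplitude $ir=i\sin\varphi$, and it picks up a random phase. Numerical work indicates that it is localized unless $|r|=|t|$.

Asch, Bourget and Joye proved spectral localization on cylinders \cite{abj1}. In the plane they proved dynamical localization in a neighborhood, of unspecified size, of the integrable cases $rt=0$ \cite{abj2}. Their proof uses the fractional moment method \cite{aim,hjs}. Perturbative results of the same kind are known for other quantum walks, see \cite{j} and the recent work \cite{jsw}. We know of no explicit range of localization for the planar network, and of no determination of its decay rate.

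For the Anderson model, explicit thresholds come from the self-avoiding walk expansion of \cite{an}, made rigorous in \cite{t,s}. These are the closest precedents for our argument. Self-avoiding walks also appear in \cite{aj}, in lower bounds on the localization length of quantum walks. The recent preprint \cite{oa} on the planar Anderson model at any disorder uses the symmetry of its scattering matrices. This symmetry is absent in a magnetic field.

We use the model of \cite{abj2}. Divide $\bZ^2$ into the blocks $B_x:=2x+\{0,1\}^2$, $x\in\bZ^2$, and write $[\mu]=x$ if $\mu\in B_x$. Let $S_\circlearrowleft$ and $S_\circlearrowright$ permute the standard basis $\{e_\mu\}$ along the cycles
\begin{align*}
S_\circlearrowleft&:\quad 2x\to2x+(1,0)\to2x+(1,1)\to2x+(0,1)\to2x,\\
S_\circlearrowright&:\quad 2x\to2x-(0,1)\to2x-(1,1)\to2x-(1,0)\to2x .
\end{align*}
Then
\[
U_\omega(\varphi):=D_\omega S(\varphi),\qquad S(\varphi):=\cos\varphi\,S_\circlearrowleft+i\sin\varphi\,S_\circlearrowright ,
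\]
where $D_\omega e_\mu=\omega_\mu e_\mu$. The $\omega_\mu$ are independent, and their law is the normalized Lebesgue measure $\ell$ on the unit circle $\bT$.

The scattering takes place on the nearest neighbor bonds $b=\{x,x'\}$ of the lattice of blocks. Each block $B_x$ has an incoming site $b_x^-$ and an outgoing site $b_x^+$ at each of its four bonds:
\[
\begin{array}{c|cccc}
x'-x&(0,-1)&(1,0)&(0,1)&(-1,0)\\ \hline
b_x^--2x&(0,0)&(1,0)&(1,1)&(0,1)\\
b_x^+-2x&(1,0)&(1,1)&(0,1)&(0,0)
\end{array}
\]
In this notation $S(\varphi)$ is given by
\begin{equation}\label{eq:node}
S\,e_{b_x^-}=\cos\varphi_b\;e_{b_x^+}+i\sin\varphi_b\;e_{b_{x'}^+}
\end{equation}
with $\varphi_b=\varphi$. Formula (\ref{eq:node}) defines a unitary for any family of angles $(\varphi_b)$, and we allow this generality. A bond is \emph{closed} if $\varphi_b=0$.

We study the eigenfunction correlator and its mean,
\[
q(\mu,\nu):=\sup_{f\in C(\bT),\,\|f\|_\infty\le1}|\langle e_\mu,f(U_\omega)e_\nu\rangle|,\qquad Q(\mu,\nu):=\bE\,q(\mu,\nu).
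\]
The weight of a bond will be
\begin{equation}\label{eq:lambda}
\lambda(\varphi):=|\sin\varphi|\int_\bT\frac{d\ell(\zeta)}{|1-\zeta\cos\varphi|}=\frac{|\sin\varphi|}{M(1,|\sin\varphi|)},
\end{equation}
with $\lambda=0$ if $\sin\varphi=0$. Here $M$ is the arithmetic--geometric mean, and the equality is Gauss' formula. The weight increases with $|\sin\varphi|$ and satisfies $\lambda(\varphi)\le|\sin\varphi|^{1/2}$. As $\varphi\to0$,
\begin{equation}\label{eq:asympt}
\lambda(\varphi)=\tfrac2\pi|\varphi|\bigl(\log\tfrac1{|\varphi|}+\cO(1)\bigr).
\end{equation}
Let $c_n$ be the number of $n$-step self-avoiding walks from the origin of $\bZ^2$, and let $\kappa:=\lim c_n^{1/n}$. It is known that $\kappa<2.6792$ \cite{pt}. Put $\varphi_*:={\rm dist}(\varphi,\frac\pi2\bZ)$. The main result is the following.

\begin{theorem}\label{thm:main}
For every family of angles,
\begin{equation}\label{eq:saw}
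Q(\mu,\nu)\le\sum_{\gamma}\ \prod_{b\in\gamma}\lambda(\varphi_b),
\end{equation}
where $\gamma$ runs over the self-avoiding walks from $[\mu]$ to $[\nu]$. Suppose that all angles equal $\varphi$ and that $\kappa\lambda(\varphi_*)<1$, which is the case if $\varphi_*\le11^\circ$. Then:
\begin{enumerate}
\item the spectrum of $U_\omega$ is almost surely pure point;
\item almost surely, $\sup_{n\in\bZ}\||X|^pU_\omega^n\psi\|<\infty$ for all $p\ge0$ and all finitely supported $\psi$, where $|X|e_\mu=|\mu|e_\mu$;
\item there are $c,g>0$ such that $Q(\mu,\nu)\le ce^{-g|\mu-\nu|}$ for all $\mu,\nu$.
\end{enumerate}
Any $g<-\frac12\log(\kappa\lambda(\varphi_*))$ is admissible in 3.
\end{theorem}

Near the integrable points the weight $\lambda$ is the correct one, including its logarithm and its constant. Denote by $g_*(\varphi)$ the supremum of the admissible $g$ in 3.

\begin{theorem}\label{thm:rate}
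There is $C>0$ such that for all small $\varphi\ne0$ and all $\mu,\nu$,
\begin{equation}\label{eq:lower}
Q(\mu,\nu)\ge\bigl(1-C|\log|\varphi||^{-1/2}\bigr)^{2n+4}\lambda(\varphi)^n,\qquad n:=|[\mu]-[\nu]|_1 .
\end{equation}
As $\varphi_*\to0$,
\[
g_*(\varphi)=\frac12\log\frac{\pi}{2\varphi_*\log(1/\varphi_*)}+\cO\bigl(|\log\varphi_*|^{-1/2}\bigr).
\]
\end{theorem}

In a smooth random potential the saddle points have different heights, so the angles are random too; see \cite{kok,m} for numerical studies. In this case the method reaches up to the transition in the semiclassical limit. Let $\chi(p)$ be the mean cluster size in bond percolation on $\bZ^2$.

\begin{theorem}\label{thm:random}
Let the angles be independent of each other and of the phases, and let $\bE$ include them.
\begin{enumerate}
\item[(a)] Let $p<\frac12$ and $0\le\delta<1/(4\chi(p))$. If $\bP(\lambda(\varphi_b)>\delta)\le p$ for all $b$, then 1--3 of Theorem \ref{thm:main} hold.
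\item[(b)] Let $\cos\varphi_b=(1+e^{(E-V_b)/\Delta})^{-1/2}$, where the $V_b$ are i.i.d. Assume that $\bP(V_b\le-u)$ and $\bP(V_b\ge u)$ are at most $\frac12-c_0u$ for $0<u\le1$, with some $c_0>0$. There is $C=C(c_0)$ such that 1--3 hold whenever
\[
0<\Delta\le\tfrac12,\qquad|E|\ge C\Delta\log(1/\Delta).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The conjectured range for constant angles is $\varphi_*<45^\circ$. We do not prove this: Theorem \ref{thm:main} covers about a quarter of it. The bound (\ref{eq:saw}) is not summable over $\mu$ when $\kappa\lambda\ge1$, and $\lambda(\pi/4)\approx0.83$, so the whole range needs a further idea.
\end{remark}

The proof lets the phases move into the unit disc, which makes sites absorbing. The total absorbed flux is a positive harmonic function of each phase, and $Q$ is exactly the mean of its square root when one site absorbs. This replaces the a priori bounds, the resampling and the passage from fractional moments to dynamics in \cite{abj2}, and no constant is lost. Section \ref{sec:finite} contains these estimates. Section \ref{sec:iteration} iterates them, and Section \ref{sec:lower} proves the lower bound.

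Several ingredients are classical. Spectral averaging has been used to compute correlators since \cite{ks}, and subharmonicity in a phase is Herman's device \cite{he}. The square root is known from the Bethe lattice \cite{aat} to be the critical power. Percolation was used for Landau Hamiltonians in \cite{ch}. Absorbing ports which are closed with a random phase also appear in \cite{oa}.

\section{Flux estimates for restrictions to finite regions}\label{sec:finite}

Let $\Lambda\subset\bZ^2$ be finite and put $B_\Lambda:=\bigcup_{x\in\Lambda}B_x$. Closing the bonds which leave $\Lambda$ gives a unitary restriction of $S$ to $l^2(B_\Lambda)$; these are the boundary conditions of \cite{abj2}. We keep the letter $S$ for the restriction and write $Q_\Lambda$ for its mean correlator. In this section the angles are fixed and arbitrary.

Fix a source $\nu\in B_\Lambda$. For $z=(z_\mu)_{\mu\in B_\Lambda}$ with $|z_\mu|\le1$ define
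\[
\psi_z:=(1-D_zS)^{-1}e_\nu,\qquad F_A(z):=\sum_{\mu\in A}(1-|z_\mu|^2)\,|(S\psi_z)(\mu)|^2 .
\]
Thus $F_A$ is the flux absorbed in $A\subset B_\Lambda$. We take $z=a\omega=(a_\mu\omega_\mu)$ with $a\in[0,1]^{B_\Lambda}$. The inverse then exists almost surely, because $\det(1-D_{a\omega}S)$ is a polynomial in $\omega$ with constant term one. Since $S$ is unitary and $D_zS\psi_z=\psi_z-e_\nu$, the total flux is
\begin{equation}\label{eq:flux}
h(z):=F_{B_\Lambda}(z)=\|\psi_z\|^2-\|\psi_z-e_\nu\|^2=2\,{\rm Re}\,\psi_z(\nu)-1 .
\end{equation}
Set
\[
W_A(a):=\bE\sqrt{F_A(a\omega)},\qquad W(a):=\bE\sqrt{h(a\omega)} .
\]
Write $V_\Lambda(A)$ for $W(a)$ when $a=0$ on $A$ and $a=1$ elsewhere.

\begin{propo}\label{prop:mono}
The function $W$ is nonincreasing in each $a_\mu$, and $W\le1$. Let $a'$ and $a''$ be equal to one outside the disjoint sets $A'$ and $A''$ respectively, and let $a=a'a''$. Then
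\begin{equation}\label{eq:split}
W(a)\le W(a')+W(a''),\qquad W_{A'}(a)\ge W(a')-W(a'').
\end{equation}
\end{propo}

\noindent{\bf Proof.} In the open polydisc $\psi_z$ is holomorphic. By (\ref{eq:flux}), $h$ is nonnegative and harmonic in each variable, with $h(0)=1$. Hence $\sqrt h$ is superharmonic in each variable, and its circular means decrease with the radius. For $\mu\notin A$, $\sqrt{F_A}$ is the norm of a vector which is holomorphic in $z_\mu$, so its circular means increase. Thus, on $[0,1)^{B_\Lambda}$, $W$ is nonincreasing in every $a_\mu$, and $W_A$ is nondecreasing in $a_\mu$ for $\mu\notin A$.

Both facts extend to the closed cube. Indeed, $F_A(sa\omega)\to F_A(a\omega)$ almost surely as $s\uparrow1$, and $\bE F_A(sa\omega)\le h(0)=1$. So the square roots are uniformly integrable and $W_A(sa)\to W_A(a)$. In particular $W\le W(0)=1$.

Finally $h(a\omega)=F_{A'}(a\omega)+F_{A''}(a\omega)$, which gives
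\[
W(a')\le W(a)\le W_{A'}(a)+W_{A''}(a).
\]
Moreover $W_{A'}(a)\le W_{A'}(a')=W(a')$, and likewise for $A''$. This proves (\ref{eq:split}).\ep

Next we identify the correlator. For a site $\mu$, let $U^0$ be $D_\omega S$ with $\omega_\mu$ replaced by zero, and let $s^*$ be the row $e_\mu^*S$. Then $U_\omega=U^0+\omega_\mu e_\mu s^*$ and $e_\mu^*U^0=0$.

\begin{propo}\label{prop:Q}
$Q_\Lambda(\mu,\nu)=V_\Lambda(\{\mu\})=\bE|s^*(1-U^0)^{-1}e_\nu|$.
\end{propo}

\noindent{\bf Proof.} The second equality is the definition of $V_\Lambda$. For the first, fix all phases except $\omega_\mu$. Let $\Pi_\zeta$ be the eigenprojections of $U_\omega$, so that $q(\mu,\nu)=\sum_\zeta|\langle e_\mu,\Pi_\zeta e_\nu\rangle|$. Let $\sigma$ be the spectral measure of $e_\mu$.

For $n\ge1$ the average of $\langle e_\mu,U_\omega^ne_\mu\rangle$ over $\omega_\mu$ is $\langle e_\mu,(U^0)^ne_\mu\rangle=0$. Hence the average of $\sigma$ is $\ell$. In particular, almost surely $\Pi_\zeta e_\mu=0$ at the finitely many eigenvalues $\zeta$ of $U^0$. For all other $\zeta$, the identity $\Pi_\zeta(\zeta-U^0)=\omega_\mu\Pi_\zeta e_\mu s^*$ gives
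\[
|\langle e_\mu,\Pi_\zeta e_\nu\rangle|=\sigma(\{\zeta\})\,|s^*(\zeta-U^0)^{-1}e_\nu| .
\]
Sum over $\zeta$ and average over $\omega_\mu$. The result is $\int|s^*(\zeta-U^0)^{-1}e_\nu|\,d\ell(\zeta)$. The claim follows because $\bar\zeta U^0$ and $U^0$ have the same law.\ep

The following estimate removes an absorbing set of blocks.

\begin{propo}\label{prop:remove}
Let $C\subset\Lambda$ with $[\nu]\notin C$. Then
\begin{equation}\label{eq:remove}
V_\Lambda(B_C)\le\sum_{\substack{b=\{x,x'\}\\x\in C,\ x'\in\Lambda\setminus C}}\lambda(\varphi_b)\,V_{\Lambda\setminus C}(\{b_{x'}^+\}).
\end{equation}
Equality holds if all but one of these bonds are closed.
\end{propo}

\noindent{\bf Proof.} If $z=0$ on $B_C$, then $\psi_z=0$ on $B_C$. For each bond in the sum, (\ref{eq:node}) gives
\[
(S\psi_z)(b_{x'}^+)=\cos\varphi_b\,\psi_z(b_{x'}^-).
\]
So $\psi_z$ solves the equation of the region $\Lambda\setminus C$, with $z$ multiplied by $\cos\varphi_b$ at $b_{x'}^+$. By (\ref{eq:flux}) the two problems have the same total flux. A sign of $\cos\varphi_b$ can be absorbed in the phase. Hence $V_\Lambda(B_C)$ equals $W(a)$ for the region $\Lambda\setminus C$, where $a=|\cos\varphi_b|$ at the distinct sites $b_{x'}^+$ and $a=1$ elsewhere.

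By (\ref{eq:split}) it remains to compute $W(a)$ when $a=|\cos\varphi_b|<1$ at a single site $\mu$ and $a=1$ elsewhere. Put
\[
\alpha:=s^*(1-U^0)^{-1}e_\nu,\qquad\beta:=s^*(1-U^0)^{-1}e_\mu .
\]
Neither depends on $\omega_\mu$. Since $\langle e_\mu,(1-U^0)^{-1}e_\mu\rangle=1$, identity (\ref{eq:flux}) with source $\mu$ shows that $|\beta|=1$. The resolvent identity gives $s^*\psi_z=\alpha/(1-z_\mu\beta)$, so
\[
\sqrt{h(a\omega)}=\frac{|\sin\varphi_b|\,|\alpha|}{\bigl|1-|\cos\varphi_b|\,\beta\,\omega_\mu\bigr|}.
\]
By (\ref{eq:lambda}) its average over $\omega_\mu$ is $\lambda(\varphi_b)|\alpha|$. Finally $\bE|\alpha|=V_{\Lambda\setminus C}(\{\mu\})$.\ep

\section{Iteration along self-avoiding chains}\label{sec:iteration}

Consider any partition of $\Lambda$ into cells. A \emph{chain} from the cell $C_0$ to $\nu$ consists of distinct cells $C_0,\dots,C_k$, $k\ge0$, with $[\nu]\in C_k$, together with bonds $b_j$ joining $C_{j-1}$ to $C_j$ for $1\le j\le k$.

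\begin{propo}\label{prop:chains}
For every cell $C_0$,
\[
V_\Lambda(B_{C_0})\le\sum_{\text{\rm chains from $C_0$ to $\nu$}}\ \prod_{j=1}^k\lambda(\varphi_{b_j}).
\]
The same bound holds for $Q_\Lambda(\mu,\nu)$ if $[\mu]\in C_0$.
\end{propo}

\noindent{\bf Proof.} We use induction on the number of cells. If $[\nu]\in C_0$, the right side is one, and $V_\Lambda\le1$. Otherwise apply (\ref{eq:remove}) with $C=C_0$. By Proposition \ref{prop:mono}, $V_{\Lambda\setminus C_0}(\{b_{x'}^+\})\le V_{\Lambda\setminus C_0}(B_{C_1})$, where $C_1$ is the cell of $x'$. The induction hypothesis in $\Lambda\setminus C_0$ gives the first claim. The second follows from $Q_\Lambda(\mu,\nu)=V_\Lambda(\{\mu\})\le V_\Lambda(B_{C_0})$.\ep

We need three general observations. First, for a trigonometric polynomial $f$, the number $\langle e_\mu,f(U_\omega)e_\nu\rangle$ agrees with its finite volume version once $\Lambda$ contains a large enough box. By density and Fatou's lemma,
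\begin{equation}\label{eq:fatou}
Q(\mu,\nu)\le\liminf_{\Lambda\uparrow\bZ^2}Q_\Lambda(\mu,\nu).
\end{equation}

Second, assertion 3 of Theorem \ref{thm:main} implies 1 and 2, as in \cite{hjs}. Indeed, it gives $\sum_\mu(1+|\mu|)^pq(\mu,\nu)<\infty$ almost surely for all $p$ and $\nu$. Since $|\langle e_\mu,U_\omega^ne_\nu\rangle|\le q(\mu,\nu)$, we obtain 2. The orbit of each $e_\nu$ is also precompact, so $e_\nu$ lies in the pure point subspace by the RAGE theorem.

Third, the reflection $J(\mu_1,\mu_2):=(-\mu_2,-\mu_1)$ exchanges $S_\circlearrowleft$ and $S_\circlearrowright$. It permutes the pairs $\{b_x^-,b_{x'}^-\}$, and hence the bonds. Therefore
\begin{equation}\label{eq:dual}
JS\bigl((\varphi_b)_b\bigr)J=iS\bigl((\varphi_{Jb}-\tfrac\pi2)_b\bigr).
\end{equation}
The factor $i$ can be absorbed in the phases. So assertion 3 and its constants are unchanged when all angles are shifted by $\frac\pi2$ and the bonds are relabeled by $J$.

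\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.} Take single blocks as cells. Proposition \ref{prop:chains} and (\ref{eq:fatou}) give (\ref{eq:saw}).

For constant angles we may assume $|\varphi|=\varphi_*$, by (\ref{eq:dual}). Then
\[
Q(\mu,\nu)\le\sum_{n\ge|[\mu]-[\nu]|_1}c_n\lambda(\varphi_*)^n .
\]
Since $|\mu-\nu|\le2|[\mu]-[\nu]|+\sqrt2$, assertion 3 holds with the stated $g$.

It remains to check the numerical range. We have $\sin11^\circ<0.191$. The geometric means in the iteration defining $M(1,0.191)$ increase to it. The first three are $0.4370\ldots$, $0.5101\ldots$ and $0.513\ldots$. For $\varphi_*\le11^\circ$ we conclude that
\[
\kappa\lambda(\varphi_*)<2.6792\cdot\frac{0.191}{0.513}<0.998 .
\]
\ep

For the next proof let $\tau_p(x)$ be the probability that $0$ and $x$ are connected in bond percolation on $\bZ^2$, so that $\chi(p)=\sum_x\tau_p(x)$. We use two theorems of Kesten. For $p<\frac12$ the function $\tau_p$ decays exponentially \cite{k1}. There are constants $A,\theta>0$ with $\chi(p)\le A(\frac12-p)^{-\theta}$ for all $p<\frac12$ \cite{k2}. We also use the inequality of \cite{bk}: the probability that increasing events occur on disjoint sets of bonds is at most the product of their probabilities.

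\medskip
\noindent{\bf Proof of Theorem \ref{thm:random}.} (a) Call $b$ occupied if $\lambda(\varphi_b)>\delta$. Condition on the angles, and take the occupied clusters in $\Lambda$ as cells. Every bond of a chain then has weight at most $\delta$.

Orient these bonds as $b_j=(x_j,x_j')$, and put $x_0':=[\mu]$ and $x_{k+1}:=[\nu]$. The cells of a chain are distinct. Hence there are disjoint occupied paths from $x_j'$ to $x_{j+1}$ for $0\le j\le k$. By Proposition \ref{prop:chains}, (\ref{eq:fatou}) and \cite{bk},
\[
Q(\mu,\nu)\le\sum_{k\ge0}\delta^k\sum_{b_1,\dots,b_k}\ \prod_{j=0}^k\tau_p(x_{j+1}-x_j').
\]
With $\chi_m:=\sum_xe^{m|x|}\tau_p(x)$ this gives
\[
e^{m|[\mu]-[\nu]|}\,Q(\mu,\nu)\le\chi_m\sum_{k\ge0}(4\delta e^m\chi_m)^k .
\]
As $m\downarrow0$ we have $\chi_m\to\chi(p)$, so the series converges for small $m>0$.

(b) Take $C\ge3$, so that $|E|\ge2\Delta$. Suppose first that $E<0$. If $V_b>E/2$, then
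\[
\lambda(\varphi_b)\le|\sin\varphi_b|^{1/2}\le e^{(E-V_b)/(4\Delta)}\le e^{-|E|/(8\Delta)}\le\Delta^{C/8}=:\delta .
\]
Also $\bP(V_b\le E/2)\le\frac12-c_0\Delta=:p$. Now $4\delta\chi(p)\le4Ac_0^{-\theta}\Delta^{C/8-\theta}$. For large $C$ this is less than one for all $\Delta\le\frac12$, and (a) applies. For $E>0$, use (\ref{eq:dual}) and argue in the same way with $\lambda(\varphi_b-\frac\pi2)\le|\cos\varphi_b|^{1/2}$.\ep

\section{The lower bound and the decay rate}\label{sec:lower}

Proposition \ref{prop:remove} is an equality for a block attached by a single bond. We reduce to this case by closing the other bonds, and we show that this costs little whatever the rest of the network is.

\begin{propo}\label{prop:close}
There is $C>0$ with the following property. Let $b=\{x,x'\}\subset\Lambda$, let $\varphi_b\neq0$ be small, and put $L:=-\log|\sin\varphi_b|$. Let $Q'_\Lambda$ be the mean correlator after closing $b$. If $\mu\in\{b_x^-,b_x^+\}$ and $[\nu]\ne x'$, then
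\[
Q_\Lambda(\mu,\nu)\ge(1-CL^{-1/2})\,Q'_\Lambda(\mu,\nu).
\]
Moreover $Q'_\Lambda(b_x^-,\nu)=Q'_\Lambda(b_x^+,\nu)$.
\end{propo}

\noindent{\bf Proof.} When $b$ is closed, row $b_x^+$ of $U_\omega$ is a phase times $e_{b_x^-}^*$. Replacing $f(\zeta)$ by $\zeta f(\zeta)$ in the definition of $q$ gives the last assertion.

The correlator is the same for $U_\omega$ and $U_\omega^*$, and $U_\omega^*$ is conjugate to $D_\omega^*S^*$ by a diagonal unitary. The operator $S^*$ has the form (\ref{eq:node}), with incoming and outgoing sites exchanged and the angles reversed. We may therefore assume $\mu=b_x^+$. Write $t=\cos\varphi_b$ and $r=\sin\varphi_b$. Only $|r|$ matters below, so we take $r>0$.

\emph{Reduction to two phases.} Let $G$ be the resolvent $(1-D_zS)^{-1}$ with $z=0$ at $b_x^+$ and $b_{x'}^+$, and $z=\omega$ elsewhere. It does not depend on $\varphi_b$. Let $\eta$ be the phase at $b_{x'}^-$. This site feeds only the two absorbing sites. Hence the values of $Ge_\nu$ and $Ge_{b_{x'}^+}$ at the pair $(b_x^-,b_{x'}^-)$ have the form
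\[
(v_1,\eta v_2)\quad\text{and}\quad(p_1,\eta p_2),
\]
with $v_j$ and $p_j$ independent of $\eta$. By (\ref{eq:flux}) with source $b_{x'}^+$, we have $|p_1|^2+|p_2|^2=1$.

Now restore the phase $\omega'$ at $b_{x'}^+$. Then $\psi=Ge_\nu+\xi Ge_{b_{x'}^+}$, where $\xi=\omega'\bigl(t\psi(b_{x'}^-)+ir\psi(b_x^-)\bigr)$. Solve for $\xi$ and put $\zeta:=\omega'\eta$. This gives
\[
Y:=(S\psi)(\mu)=\frac{tv_1+ir\eta v_2-\zeta(v_1p_2-v_2p_1)}{1-tp_2\zeta-irp_1\zeta\bar\eta}.
\]
For the closed bond this becomes
\[
Y_0=v_1+\frac{v_2p_1\zeta}{1-p_2\zeta}.
\]
The phases $\zeta$ and $\eta$ are independent and uniform. Let $w$ and $w_0$ be the averages of $|Y|$ and $|Y_0|$ over them. By Proposition \ref{prop:Q} it suffices to show that $w\ge(1-CL^{-1/2})w_0$. Note that $|v_1|\le w_0$, since $Y_0$ has mean $v_1$.

\emph{The two-phase estimate.} Put $d:=|1-p_2\zeta|$. Then $|p_1|^2\le2(1-|p_2|)\le2d$ and $1-t\le r^2$. So the denominator of $Y$ has modulus at most $(\sqrt d+r)^2$. The $L^1$ norm of the numerator in $\eta$ dominates both of its Fourier coefficients. Hence
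\begin{equation}\label{eq:H}
H(\zeta):=\int|Y|\,d\ell(\eta)\ge\frac{\max\{d|Y_0|-r^2|v_1|,\ r|v_2|\}}{(\sqrt d+r)^2}.
\end{equation}
On the set where $d\ge Lr^2$ this yields
\[
|Y_0|\le(1+L^{-1/2})^2H(\zeta)+|v_1|/L .
\]

Suppose that the remaining set $\{d<Lr^2\}$ is not empty. Then $1-|p_2|<Lr^2$. The variable $u:=|\arg(p_2\zeta)|/\pi$ is uniform on $[0,1]$ and satisfies $u\le d\le Lr^2+\pi u$. Since $|Y_0|\le|v_1|+|v_2|\sqrt{2/d}$, this set contributes at most
\[
\int_0^{Lr^2}\bigl(|v_1|+|v_2|\sqrt{2/u}\bigr)\,du\le Lr^2|v_1|+3\sqrt L\,r|v_2|
\]
to $w_0$. On the other hand, (\ref{eq:H}) and $(L+1)r\le1$ give
\[
w\ge r|v_2|\int_0^1\frac{du}{2\pi u+2(L+1)r^2}\ge\frac{L\,r|v_2|}{2\pi}.
\]
In all cases we obtain
\[
(1-L^{-1}-Lr^2)\,w_0\le\bigl((1+L^{-1/2})^2+6\pi L^{-1/2}\bigr)\,w,
\]
which is the required estimate.\ep

To return to the plane we need the converse of (\ref{eq:fatou}).

\begin{propo}\label{prop:limit}
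Let all angles equal $\varphi$, with $\kappa\lambda(\varphi)<1$, and let $\Lambda_N:=[-N,N]^2\cap\bZ^2$. Then $Q(\mu,\nu)\ge\limsup_NQ_{\Lambda_N}(\mu,\nu)$.
\end{propo}

\noindent{\bf Proof.} Let $\mu,\nu\in B_{\Lambda_{N-1}}$. Denote by $\bE'$ the average over $\omega_\mu$ and over the phases outside $B_{\Lambda_{N-1}}$. Let $U'$ be $U_\omega$ with these phases set to zero. The spectral measure $\sigma_{\mu\nu}$ of $U_\omega$ has total variation $q(\mu,\nu)$. Consider $m:=\bE'(\bar\omega_\mu\sigma_{\mu\nu})$. Its moments are
\[
\int\zeta^n\,dm=\bE'\bigl(\bar\omega_\mu\langle e_\mu,U_\omega^ne_\nu\rangle\bigr)=
\begin{cases}s^*(U')^{n-1}e_\nu,&n\ge1,\\0,&n\le0.\end{cases}
\]
Indeed, for $n\ge1$ we average $s^*U_\omega^{n-1}e_\nu$, a polynomial in the phases. For $n\le0$ we average $\bar\omega_\mu$ times a polynomial in their conjugates.

The $L^1$ norm of the Poisson integral of $m$ on a circle of radius $\rho<1$ is at most the total variation of $m$. Taking expectations and using rotation invariance, we get
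\[
\rho\,\bE|s^*(1-\rho U')^{-1}e_\nu|\le Q(\mu,\nu).
\]
Let $\rho\uparrow1$. By Fatou's lemma $Q(\mu,\nu)\ge W_{\{\mu\}}(a)$ in the region $\Lambda_N$. Here $a=0$ on $\{\mu\}\cup B_C$, with $C:=\Lambda_N\setminus\Lambda_{N-1}$, and $a=1$ elsewhere. By (\ref{eq:split}) and Proposition \ref{prop:Q},
\[
Q(\mu,\nu)\ge Q_{\Lambda_N}(\mu,\nu)-V_{\Lambda_N}(B_C).
\]
Apply Proposition \ref{prop:chains} with $C$ as one cell and single blocks as the others. It bounds the last term by $\sum_{n\ge N-|[\nu]|_\infty}c_n\lambda(\varphi)^n$, which tends to zero.\ep

\noindent{\bf Proof of Theorem \ref{thm:rate}.} Write $\lambda=\lambda(\varphi)$. Choose a shortest lattice path $x_n=[\mu],\dots,x_0=[\nu]$, and a box $\Lambda$ containing it. Suppose that $n\ge1$, and let $b=\{x_n,x_{n-1}\}$.

Use Proposition \ref{prop:close} to close the bonds at $x_n$ other than $b$. They are reached one after the other in the two directions around the block, since the observed site can be moved across a closed bond. None of them ends at $x_0$, because the path is a shortest one.

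Let $\mu'\in B_{x_n}$ be the observed site after these steps. If $\mu'$ is absorbing, the wave vanishes at $b_{x_n}^-$, exactly as when the whole block is absorbing. So the wave outside the block is the same in both cases, and $V_\Lambda(\{\mu'\})=V_\Lambda(B_{x_n})$ by (\ref{eq:flux}). Proposition \ref{prop:Q} and the equality case of Proposition \ref{prop:remove} give
\[
Q_\Lambda(\mu',\nu)=\lambda\,Q_{\Lambda\setminus\{x_n\}}(b_{x_{n-1}}^+,\nu).
\]
Repeat this along the path. In the last block close all remaining bonds and move the observed site to $\nu$, where the correlator is one. The case $n=0$ consists of this last step only. In total we have collected $n$ factors $\lambda$ and used Proposition \ref{prop:close} at most $2n+4$ times. Together with Proposition \ref{prop:limit} this proves (\ref{eq:lower}).

By (\ref{eq:dual}) it suffices to determine $g_*$ for $|\varphi|=\varphi_*$. Taking $\mu=(2n,0)$ and $\nu=0$ in (\ref{eq:lower}) gives
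\[
g_*(\varphi)\le\tfrac12\log(1/\lambda)+\cO\bigl(|\log\varphi_*|^{-1/2}\bigr).
\]
For the opposite bound, replace the self-avoiding walks in (\ref{eq:saw}) by all walks. For any $k\in\mathbb R^2$,
\[
e^{k\cdot([\nu]-[\mu])}Q(\mu,\nu)\le\sum_{n\ge0}\bigl(2\lambda(\cosh k_1+\cosh k_2)\bigr)^n .
\]
We have $\cosh k_1+\cosh k_2\le1+\cosh|k|$. For $\lambda<\frac14$ choose $k$ in the direction of $[\nu]-[\mu]$, with $e^{|k|}=(1-3\lambda)/\lambda$. The ratio of the series is then at most $1-\lambda+\lambda^2/(1-3\lambda)<1$. Therefore
\[
g_*(\varphi)\ge\tfrac12\log\frac{1-3\lambda}{\lambda}.
\]
The two bounds and (\ref{eq:asympt}) give the asymptotic formula.\ep

\end{document}
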